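\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[A Complete Cobham--Semenov Theorem over the Reals]
{A Complete Cobham--Semenov Theorem for Automata over the Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{automata, real numbers, Pisot bases, Cobham's theorem,
Semenov's theorem}

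\begin{abstract}
This article determines the subsets of $\R^n$ that are recognizable by
B\"uchi or Muller automata in two multiplicatively independent bases.
Earlier results required an additional hypothesis: weak automata, or
integer bases with different sets of prime factors, or bounded sets and
irrational Pisot bases whose number fields intersect in $\Q$. For
integer bases $r$ and $s$ with the same prime factors, Boigelot,
Brusten and Bruy\`ere observed that the ring $\Z[1/r]$ is recognizable
in both bases, although it is not definable in
$\langle\R,\Z,+,<\rangle$.

We prove that this is essentially the only exception: the sets
recognizable in both bases are exactly those definable in
$\langle\R,\Z,+,<,\Z[1/r]\rangle$. More generally, we treat all pairs
of multiplicatively independent Pisot numbers $\alpha$ and $\beta$, in
every dimension and with no restriction on the sets. The common
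recognizable sets are those definable from $1$, order, addition and
multiplication by constants from $\Q(\alpha)\cap\Q(\beta)$, together
with $\Z$ if both bases are integers, and with $\Z[1/\alpha]$ if the
bases generate the same field and have the same prime ideal factors.
\end{abstract}

\maketitle

\section{Introduction}

A vector of real numbers can be written in a given base as an infinite
word, in which the integer part comes first and the fractional part
follows. A set of vectors is \emph{recognizable} in this base if a
finite automaton on infinite words accepts its encodings. Recognizable
sets are closed under first-order operations. Automata therefore decide
the additive theory $\langle\R,\Z,+,<\rangle$ of reals and integers,
and serve as data structures for the sets that it
defines~\cite{BRW98,BJW05}. The subject of this article is the class of
sets that are recognizable in two different bases.

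For integer vectors, this class is described by the theorems of
Cobham~\cite{Cob69} and Semenov~\cite{Sem77}. If two integer bases are
\emph{multiplicatively independent}, meaning that no positive power of
one is a power of the other, then the sets recognizable in both are
those definable in $\langle\Z,+,<\rangle$. Over the reals, the answer
depends on the automata. Building on~\cite{BB09}, Boigelot, Brusten and
Bruy\`ere~\cite{BBB10} proved that a subset of $\R$ recognized by
\emph{weak deterministic} automata in two independent integer bases is
definable in $\langle\R,\Z,+,<\rangle$. They reached the same
conclusion for unrestricted automata when the bases have different sets
of prime factors. Boigelot, Brusten and Leroux~\cite{BBL09} extended
this work to $\R^n$, and closely related statements on compact
self-similar sets appear in~\cite{AB11,CH14,CLR15}. For bases with the
same prime factors, such as $6$ and $12$, the conclusion fails, because
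the numbers with a finite expansion are the same in both
bases~\cite{BBB10}. To our knowledge, no description of the common
recognizable sets was available in this case, even in dimension one.

The theory of recognizable sets extends to bases that are Pisot
numbers, as shown by Charlier, Leroy and Rigo~\cite{CLR15}. In this
setting, Hieronymi, Manthe and Schulz~\cite{HMS24} obtained a
Cobham--Semenov theorem for bounded sets and two irrational bases
$\alpha,\beta$ such that $\Q(\alpha)\cap\Q(\beta)=\Q$. Some hypothesis
on the fields is needed for their conclusion, since multiplication by
any element of $\Q(\alpha)\cap\Q(\beta)$ is recognizable in both bases.
Other recent extensions of Cobham's theorem, such as~\cite{CS26},
concern subsets of lattices rather than of $\R^n$.

We give a characterization that covers all pairs of multiplicatively
independent Pisot bases, integers included, and all subsets of $\R^n$.
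It shows that the examples just mentioned, together with $\Z$ for
integer bases, generate every common recognizable set. In particular,
the hypothesis on prime factors in the main theorem of~\cite{BBB10} can
be dropped, at the price of a single predicate for the numbers with a
finite expansion.

The proof has three steps. First, a closed set with empty interior that
is recognizable in both bases is contained in finitely many
hyperplanes, at least locally. Second, away from such hyperplanes, a
set recognizable in both bases coincides with a set that is invariant
under a dense group of translations. These two steps develop the
notions of product stability and sum stability from~\cite{BBB10}, and
the conical structure studied in~\cite{BBL09}. Third, we classify the
invariant sets. When the bases have the same prime factors, nontrivial
invariant sets exist, so the search for a contradiction carried out
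in~\cite{BBB10} cannot succeed. We use instead a Baire category
argument, which is a topological counterpart of the theorems of
Cassels~\cite{Cas59}, Schmidt~\cite{Sch60}, and Hochman and
Shmerkin~\cite{HS15} on normal numbers in Cantor sets.

\section{Basic notions}

\subsection{Pisot bases}

A \emph{base} is a Pisot number, that is, a real algebraic integer
$\beta>1$ whose other conjugates have modulus less than $1$. Every
integer $r\geq2$ is a base. Let $d$ be the degree of $\beta$. For
$a\in\Q(\beta)$, let $|a|_*$ be the maximum of $|\sigma(a)|$ over the
embeddings $\sigma:\Q(\beta)\to\mathbb{C}$ other than the identity,
with $|a|_*=0$ if $d=1$. Thus $|\beta|_*<1$. For vectors, $|\cdot|$ and
$|\cdot|_*$ denote maxima over the components. We put
\[
\kappa=1+\beta+\dots+\beta^{d-1},\qquad
\Lambda=\{a\in\Z[\beta] \mid |a|_*\leq\kappa\},\qquad
M_\beta=\Z[1/\beta],
\]
and write $\Lambda_\beta$ when the base has to be specified. The set
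$\Lambda$ is a model set in the sense of Meyer~\cite{Mey72}. It
satisfies $\beta\Lambda\subseteq\Lambda$, and equals $\Z$ if $\beta$ is
an integer. Since $\beta$ is an algebraic integer, the ring $M_\beta$
is the increasing union of the groups $\beta^{-k}\Z[\beta]$. It is
dense in $\R$.

A set is \emph{locally finite} if its bounded subsets are finite. The
distance from $t\in\R$ to the nearest integer is denoted by $\|t\|$.

\begin{lem}\label{lem-pisot}
Let $\beta$ be a base of degree $d$, and let $N,p\in\N_{>0}$.
\begin{enumerate}[\rm(1)]
\item For every $c>0$, the set
$\{a\in N^{-1}\Z[\beta]\mid |a|_*\leq c\}$ is locally finite.
\item There exist $\theta_0,\dots,\theta_{d-1}\in\Q(\beta)$, linearly
independent over $\Q$, such that for all $y\in\R$,
\[
\dist(y,\Lambda)\leq\kappa\max_j\|\theta_jy\|\leq\kappa/2.
\]
\item The group $NM_\beta$ has finite index in $M_\beta$.
\item The group $(\beta^p-1)\Z[\beta^p,\beta^{-p}]$ contains
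$N'M_\beta$ for some $N'\in\N_{>0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are only finitely many algebraic integers of bounded degree
whose conjugates are all bounded by a given constant.

(2) Let $(\theta_j)$ be the dual basis of $(\beta^j)_{j<d}$ for the
trace form. The matrices $(\sigma(\theta_j))_{j,\sigma}$ and
$(\sigma(\beta)^j)_{\sigma,j}$ are inverse to each other. Hence
$\sum_j\theta_j\sigma(\beta)^j$ equals $1$ if $\sigma$ is the identity,
and $0$ otherwise. Let $m_j$ be an integer nearest to $\theta_jy$, and
let $a=\sum_jm_j\beta^j$. Then $a-y=\sum_j(m_j-\theta_jy)\beta^j$, and
$\sigma(a)=\sum_j(m_j-\theta_jy)\sigma(\beta)^j$ for the other
embeddings. Both $|a-y|$ and $|a|_*$ are thus at most
$\kappa\max_j\|\theta_jy\|$.

(3) Each $\beta^{-k}\Z[\beta]$ is free of rank $d$, so the index is at
most $N^d$.

(4) Only the identity embedding fixes $\beta^p$, so
$\Q(\beta^p)=\Q(\beta)$. Hence $(\beta^p-1)\Z[\beta^p]$ has rank $d$
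and contains $N'\Z[\beta]$ for some $N'$. It remains to divide by the
powers of $\beta^p$.
\end{proof}

\begin{defi}
Two bases $\alpha,\beta$ \emph{have the same prime factors} if
$\Q(\alpha)=\Q(\beta)$ and, in the ring of integers of this field, they
belong to the same prime ideals.
\end{defi}

For integer bases, this is the usual notion. Two Pisot units that
generate the same field also satisfy the definition.

\begin{lem}\label{lem-same-primes}
Two bases $\alpha,\beta$ have the same prime factors iff there exists
$N\in\N_{>0}$ such that $NM_\alpha\subseteq M_\beta$ and
$NM_\beta\subseteq M_\alpha$.
\end{lem}

\begin{proof}
Suppose that the bases have the same prime factors, and let
$\mathcal{O}$ be the ring of integers. Then
$\mathcal{O}[1/\alpha]=\mathcal{O}[1/\beta]$, and any $N$ with
$N\mathcal{O}\subseteq\Z[\alpha]\cap\Z[\beta]$ is suitable. Conversely,
the two inclusions give $\Q(\alpha)=\Q(\beta)$. If a prime ideal
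contained $\beta$ but not $\alpha$, then $N\beta^{-k}$ would have
negative valuation at this ideal for large $k$, and would not belong to
$M_\alpha$. The other case is symmetric.
\end{proof}

\subsection{Encodings of vectors}

It is convenient to use a redundant set of digits, as in Krebs's proof
of Cobham's theorem~\cite{Kre21}. We take the finite set
\[
\Sigma=\{c\in\Z[\beta]\mid |c|\leq(\beta+1)\kappa,\ |c|_*\leq2\kappa\}.
\]
An \emph{encoding} in dimension $n$ is a word
$c_{-m+1}\cdots c_0\star c_1c_2\cdots$ with $m\geq0$ and
$c_k\in\Sigma^n$. Its \emph{value} is $\sum_kc_k\beta^{-k}\in\R^n$. We
write $[w]$ for the value of an encoding $w$, and
$[u]=[u\star0^\omega]$ for a finite word $u$ over $\Sigma^n$. Note that
\begin{equation}\label{eq-shift}
[u\star vz]=\beta^{-|v|}\bigl([uv]+[\star z]\bigr).
\end{equation}

An \emph{approximating sequence} for $x\in\R^n$ is a sequence
$(a_k)_{k\in\Z}$ in $\Lambda^n$ such that $|\beta^kx-a_k|\leq\kappa$
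for all $k$, and $a_k=0$ for all sufficiently negative $k$. Such
sequences exist by Lemma~\ref{lem-pisot}(2). The vectors
$c_k=a_k-\beta a_{k-1}$ belong to $\Sigma^n$ and satisfy
$\sum_{k\leq j}c_k\beta^{-k}=\beta^{-j}a_j$, so they form an encoding
of $x$. Taking $x=a_0$ shows that every $a\in\Lambda^n$ is of the form
$[u]$. Taking $a_k=0$ for $k\leq0$ shows that every element of the box
\[
B=[-\kappa,\kappa]^n
\]
is of the form $[\star z]$.

\subsection{Real Vector Automata}

Following~\cite{CLR15}, a set $S\subseteq\R^n$ is
\emph{$\beta$-recognizable} if the greedy $\beta$-expansions of its
elements form an $\omega$-regular language. The components are aligned
on the separator $\star$ and read synchronously, and a negative
component is written by negating the digits of its absolute value. For
integer bases, this is equivalent to the notion used
in~\cite{BRW98,BBB10,BBL09}. Let $L_\beta(S)$ be the set of all the
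encodings, in the above sense, of the elements of $S$. Throughout the
article, definability is first-order and without parameters.

\begin{thm}[\cite{Fro92,BRW98,CLR15}]\label{thm-closure}
Let $\beta$ be a base.
\begin{enumerate}[\rm(1)]
\item If $S$ is $\beta$-recognizable, then $L_\beta(S)$ is
$\omega$-regular. The values of any $\omega$-regular language of
encodings form a $\beta$-recognizable set.
\item Every set definable from $\beta$-recognizable sets, $+$, $<$,
$1$, and the maps $x\mapsto\lambda x$ with $\lambda\in\Q(\beta)$, is
$\beta$-recognizable.
\end{enumerate}
\end{thm}

Item (2) follows from the logical characterization of recognizability
in~\cite{BRW98,CLR15}. For an arbitrary finite set of integer digits,
item (1) is Frougny's theorem that conversion to the greedy expansion
is computed by a finite automaton. Our digit set reduces to that case:
expanding each digit on $1,\beta,\dots,\beta^{d-1}$ gives an encoding
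in dimension $nd$ with integer digits, and the two values are related
by a linear map to which (2) applies.

As an example, $M_\beta$ is $\beta$-recognizable. Indeed, each
$x\in M_\beta$ satisfies $\beta^kx\in\Lambda$ for large $k$, so
$M_\beta$ is the set of values of the encodings that end in $0^\omega$.
If $\beta$ is an integer, then $\Z$ is $\beta$-recognizable as well.

A \emph{Real Vector Automaton (RVA)} for $S$ is a complete
deterministic Muller automaton accepting $L_\beta(S)$. We refer
to~\cite{PP04} for automata on infinite words. The \emph{window} of $S$
at a finite word $u\star v$ is the set
\[
\bigl(\beta^{|v|}S-[uv]\bigr)\cap B.
\]
By~\eqref{eq-shift}, it depends only on the state that an RVA for $S$
reaches after reading $u\star v$. A recognizable set therefore has
finitely many windows. They include all the sets $(\beta^kS-a)\cap B$
with $k\in\N$ and $a\in\Lambda^n$, since words can be padded with
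leading zeros.

\begin{lem}\label{lem-pumping}
Let $S\subseteq\R^n$ be $\beta$-recognizable. There exists
$p\in\N_{>0}$ such that the following hold for $p$ and all its positive
multiples.
\begin{enumerate}[\rm(1)]
\item For $a\in\Lambda^n$ and $k\geq p$, we have
$\beta^ka\in S\Leftrightarrow\beta^{k+p}a\in S$.
\item For $y\in\beta^{-p}B$, we have
$y\in S\Leftrightarrow\beta^{-p}y\in S$.
\end{enumerate}
\end{lem}

\begin{proof}
If an RVA for $S$ has $m$ states and $m!$ divides $p$, then the words
$0^k$ and $0^{k+p}$ act in the same way on the states whenever
$k\geq p$. Apply this to the encodings $u0^k\star0^\omega$ and
$\star0^pz$.
\end{proof}

\subsection{Topology}

Two sets \emph{agree} on $U$ if they have the same intersection with
$U$, and agree \emph{near} $x$ if they agree on a neighborhood of $x$.
A set is \emph{meager} if it is a countable union of nowhere dense
sets. By Baire's theorem, a countable intersection of dense open
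subsets of a complete metric space is not meager, provided that the
space is not empty. Since $\omega$-regular languages are Borel,
recognizable sets are analytic. They thus have the Baire property: if
such a set is not meager, then its complement is meager in some
nonempty open set~\cite{Kec95}.

We use Kronecker's theorem~\cite[Ch.~XXIII]{HW85} in two forms. If
$t_1,\dots,t_m\in\R$ are linearly independent over $\Q$, then the
points $(\lambda t_1,\dots,\lambda t_m)$ with $\lambda>0$ are dense in
$(\R/\Z)^m$. If $\alpha,\beta>1$ are multiplicatively independent, then
for all $p,q\in\N_{>0}$ and $k\in\N$, the numbers
$\beta^{qj}\alpha^{-pi}$ with $i,j\geq k$ are dense in $\R_{>0}$.

\section{Prior results and objectives}

We first recall the known characterizations. A subset of $\Z^n$ is
recognizable in an integer base, in the above sense, exactly when it is
recognizable by an automaton on finite words.

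\begin{thm}[\cite{Cob69,Sem77}, see also \cite{BHMV94}]\label{thm-semenov}
Let $r,s$ be multiplicatively independent integer bases. A subset of
$\Z^n$ is both $r$- and $s$-recognizable iff it is definable in
$\langle\Z,+,<\rangle$.
\end{thm}

\begin{thm}[\cite{BBB10} for $n=1$, \cite{BBL09}]\label{thm-bbb}
Let $r,s$ be multiplicatively independent integer bases, and let
$S\subseteq\R^n$ be both $r$- and $s$-recognizable. If $r$ and $s$ do
not have the same prime factors, or if $S$ is recognized by weak
deterministic automata in both bases, then $S$ is definable in
$\langle\R,\Z,+,<\rangle$.
\end{thm}

\begin{thm}[{\cite[Theorem B]{HMS24}}]\label{thm-hms}
Let $\alpha,\beta$ be multiplicatively independent irrational bases
such that $\Q(\alpha)\cap\Q(\beta)=\Q$. If $S\subseteq[0,1]^n$ is both
$\alpha$- and $\beta$-recognizable, then it is definable in
$\langle\R,\Z,+,<\rangle$.
\end{thm}

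Our objective is the following theorem, which contains
Theorems~\ref{thm-bbb} and~\ref{thm-hms} (the case of weak automata
through Corollary~\ref{cor-weak}). Its proof does not use them. For a
field $K\subseteq\R$, let $\cR_K$ be the structure
$\langle\R,+,<,1,(x\mapsto\lambda x)_{\lambda\in K}\rangle$.

\begin{thm}\label{thm-main}
Let $\alpha,\beta$ be multiplicatively independent Pisot numbers, and
let $K=\Q(\alpha)\cap\Q(\beta)$. A set $S\subseteq\R^n$ is both
$\alpha$- and $\beta$-recognizable iff it is definable in the structure
$\cR_{\alpha,\beta}$ given by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & \text{\rm same prime factors} & \text{\rm otherwise}\\ \hline
\text{\rm both bases are integers} &
\langle\R,\Z,+,<,\Z[1/\alpha]\rangle & \langle\R,\Z,+,<\rangle\\
\text{\rm some base is irrational} &
\langle\cR_K,\Z[1/\alpha]\rangle & \cR_K
\end{array}
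\]
\end{thm}

For instance, the sets recognizable in the bases $6$ and $12$ are those
definable in $\langle\R,\Z,+,<,\Z[1/6]\rangle$. For $2$ and the golden
ratio, they are the finite Boolean combinations of rational
half-spaces. For $2+\sqrt2$ and $1+\sqrt2$, the half-spaces may have
coefficients in $\Q(\sqrt2)$. For $2+\sqrt2$ and $4+3\sqrt2$, which
generate the same ideal of $\Z[\sqrt2]$, one must also add the ring
$\Z[\sqrt2,1/2]$.

The predicate $\Z[1/\alpha]$ is not needed for topologically simple
sets. The next statement applies to closed sets and, in integer bases,
to the sets recognized by weak deterministic automata
(see~\cite[Section~2.3]{BBB10}).

\begin{cor}\label{cor-weak}
In the setting of Theorem~\ref{thm-main}, suppose that $S$ is
recognizable in both bases and is both an $F_\sigma$ and a $G_\delta$
set. Then $S$ is definable in $\langle\R,\Z,+,<\rangle$ if both bases
are integers, and in $\cR_K$ otherwise.
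\end{cor}

We also obtain the list of all the integer bases in which a given set
is recognizable.

\begin{cor}\label{cor-bases}
Let $S\subseteq\R^n$ be recognizable in an integer base $r$. The
integer bases in which $S$ is recognizable are
\begin{enumerate}[\rm(1)]
\item all of them, if $S$ is definable in $\langle\R,\Z,+,<\rangle$;
\item those with the same prime factors as $r$, if $S$ is definable in
$\langle\R,\Z,+,<,\Z[1/r]\rangle$ but not in $\langle\R,\Z,+,<\rangle$;
\item those that are multiplicatively dependent on $r$, in the
remaining case.
\end{enumerate}
\end{cor}

\section{Problem reductions}

From now on, $\alpha$ and $\beta$ are multiplicatively independent
bases, $K=\Q(\alpha)\cap\Q(\beta)$, and $\cC$ is the class of the sets,
of any dimension, that are both $\alpha$- and $\beta$-recognizable. By
Theorem~\ref{thm-closure}, every set definable in $\cR_K$ from members
of $\cC$ belongs to $\cC$. We use this fact without further mention. A
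\emph{$K$-affine} map is an affine map with coefficients in $K$, and a
\emph{$K$-hyperplane} is the zero set of a nonconstant $K$-affine
function.

\subsection{Reduction to elementary sets}

One direction of Theorem~\ref{thm-main} is easy. If both bases are
integers, then $\Z\in\cC$. If the bases have the same prime factors,
then Lemma~\ref{lem-same-primes} gives
$N^2M_\alpha\subseteq NM_\beta\subseteq M_\alpha$. By
Lemma~\ref{lem-pisot}(3), $M_\alpha$ is then a finite union of
translates of $NM_\beta$ by elements of $K$, so $M_\alpha\in\cC$. Every
set definable in $\cR_{\alpha,\beta}$ thus belongs to $\cC$. For the
other direction, we establish a quantifier-free description.

\begin{defi}
A subset of $\R^n$ is \emph{elementary} if it is a finite Boolean
combination of sets $\{x\mid f(x)>0\}$ and, in case the bases have the
same prime factors, of sets $\{x\mid f(x)\in M_\alpha\}$, where the
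functions $f:\R^n\to\R$ are $K$-affine.
\end{defi}

Elementary sets are definable in $\cR_{\alpha,\beta}$, and their
inverse images under $K$-affine maps are elementary.

\begin{prop}\label{prop-elementary}
Let $S\in\cC$. If $S$ is bounded, or if one of the bases is irrational,
then $S$ is elementary.
\end{prop}

This proposition implies Theorem~\ref{thm-main}. The only case that it
leaves aside is that of an unbounded set $S$ and two integer bases,
which is handled by the decomposition of~\cite{BB09,BBB10}. Since $S$
has finitely many windows, the sets $(S-a)\cap[0,1)^n$ with $a\in\Z^n$
take finitely many values $P_1,\dots,P_m$. These are bounded members of
$\cC$, so they are elementary. The sets
\[
I_j=\{a\in\Z^n\mid (S-a)\cap[0,1)^n=P_j\}
\]
belong to $\cC$, so they are definable in $\langle\Z,+,<\rangle$ by
Theorem~\ref{thm-semenov}. Hence $S=\bigcup_j(I_j+P_j)$ is definable in
$\cR_{\alpha,\beta}$.

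\subsection{Singular points}

The next two lemmas allow us to check local properties at the points of
$K^n$ only. Related notions of singular or bad points are used
in~\cite{BC22,HMS24}.

\begin{lem}\label{lem-K-points}
If $X\in\cC$ is a closed subset of $\R^n$, then $X\cap K^n$ is dense in
$X$. If such a set is covered by finitely many hyperplanes, then it is
covered by finitely many $K$-hyperplanes.
\end{lem}

\begin{proof}
Let $x$ be the lexicographically least point of $X$ in a closed
rational box that meets $X$. Then $\{x\}\in\cC$. A nonempty
$\omega$-regular language contains an ultimately periodic word, so $x$
belongs to both $\Q(\alpha)^n$ and $\Q(\beta)^n$. This proves the first
claim. The second follows, because the points of $K^n$ that lie in a
given hyperplane are contained in a $K$-hyperplane.
\end{proof}

\begin{defi}
Let $\cF$ be a family of subsets of $\R^n$ that is closed under
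translations and under multiplication by positive reals. A point
$x\in\R^n$ is \emph{$\cF$-singular} for $S$ if no member of $\cF$
agrees with $S$ near $x$.
\end{defi}

\begin{lem}\label{lem-singular}
If $S\in\cC$, then the set of $\cF$-singular points of $S$ is closed
and belongs to $\cC$.
\end{lem}

\begin{proof}
The set is clearly closed. We work in base $\beta$, the other base
being similar. Call a word $u\star v$ \emph{good} if the window of $S$
at $u\star v$ agrees with a member of $\cF$ on the interior $B^\circ$
of $B$. This depends only on the state reached in an RVA, so the good
words form a regular language.

We claim that $x$ is not singular iff $x=[u\star vz]$ for some good
word $u\star v$ and some $z$ with $[\star z]\in B^\circ$. If $x$ has
this form, then $S$ agrees with a member of $\cF$ on the open set
$\beta^{-|v|}([uv]+B^\circ)$, which contains $x$. Conversely, suppose
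that $S$ agrees with a member of $\cF$ on a neighborhood of $x$. Choose
$a\in\Lambda^n$ with $|\beta^kx-a|\leq\kappa/2$, where $k$ is so large
that $\beta^{-k}(a+B)$ lies in this neighborhood. Any word $u\star v$
with $|v|=k$ and $[uv]=a$ is then good, and
$\beta^kx-a\in B^\circ$ is of the form $[\star z]$. The claim follows,
and Theorem~\ref{thm-closure} concludes the proof.
\end{proof}

No definability assumption is made on $\cF$ in this lemma.

\subsection{Product stability}

The \emph{dilation} with center $x$ and ratio $\lambda>0$ is the map
$y\mapsto x+\lambda(y-x)$. If two sets are invariant under the same
dilation, of ratio different from $1$, and agree near its center, then
they are equal. The following lemma is a form of the product stability
of~\cite[Section~5.1]{BBB10}.

\begin{lem}\label{lem-blowup}
Let $S\in\cC$ and $x\in K^n$. There exist $p\in\N_{>0}$ and a set
$T\in\cC$ that agrees with $S$ near $x$, and that is invariant under
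the dilations with center $x$ and ratios $\alpha^{pi}\beta^{pj}$, for
all $i,j\in\Z$.
\end{lem}

We call $T$ the \emph{blow-up} of $S$ at $x$.

\begin{proof}
We may assume $x=0$. Take $p$ satisfying Lemma~\ref{lem-pumping} in
both bases, and let
\[
T=\bigcup_{k\in\N}\beta^{pk}\bigl(S\cap\beta^{-p}B\bigr).
\]
By Lemma~\ref{lem-pumping}(2), we have $y\in T$ iff $\beta^{-pk}y\in S$
for all large $k$. Hence $T$ agrees with $S$ near $0$, and
$\beta^pT=T$. Moreover, $T$ is the set of values of the words
$u\star z$ such that $p$ divides $|u|$ and $\star uz$ encodes an
element of $S\cap\beta^{-p}B$. It is thus $\beta$-recognizable.

In the same way, there is an $\alpha$-recognizable set $T'$ that agrees
with $S$ near $0$ and satisfies $\alpha^pT'=T'$. Near $0$, the set
$\alpha^pT$ agrees with $\alpha^pT'=T'$, and hence with $T$. Both
$\alpha^pT$ and $T$ are invariant under multiplication by $\beta^p$, so
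they are equal. Now $T$ and $T'$ are both invariant under
multiplication by $\alpha^p$, so $T=T'$.
\end{proof}

\section{Closed sets with empty interior}

The goal of this section is the following result.

\begin{prop}\label{prop-closed}
Let $X\in\cC$ be closed and nowhere dense. If $X$ is bounded, or if one
of the bases is irrational, then $X$ is covered by finitely many
$K$-hyperplanes.
\end{prop}

By Lemma~\ref{lem-K-points}, it is enough to cover $X$ by finitely many
arbitrary hyperplanes.

\subsection{Bounded sets}\label{sec-bounded}

Let $X\subseteq\R^n$ be bounded. We argue by induction on $n\geq1$. Let
$\cF$ be the family of the sets covered by finitely many hyperplanes.
We show that no $x\in K^n$ is $\cF$-singular for $X$. We may assume
$x=0$, and it suffices to prove that the blow-up $T$ of $X$ at $0$
belongs to $\cF$.

On every bounded set, $T$ agrees with a dilate of $X$, so $T$ is closed
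and nowhere dense. It is invariant under a dense subgroup of $\R_{>0}$
and, being closed, under all of $\R_{>0}$. If $n=1$, this gives
$T\subseteq\{0\}$. If $n>1$, consider the intersection of $T$ with a
facet of $[-1,1]^n$, viewed as a subset of $\R^{n-1}$. It is a compact
member of $\cC$, and it has empty interior because the cone $T$ has
empty interior. By induction, it is covered by finitely many affine
subspaces of dimension $n-2$. The cone $T$ is therefore covered by
finitely many hyperplanes.

By Lemmas~\ref{lem-singular} and~\ref{lem-K-points}, $X$ has no
$\cF$-singular point at all. Since $X$ is compact, it belongs to $\cF$.

\subsection{Locally finite sets of numbers}

To treat unbounded sets, we start with dimension one. The first lemma
adapts a classical step of the proof of Cobham's theorem~\cite{Han82}.

\begin{lem}\label{lem-gaps}
Let $Y\in\cC$ be an unbounded subset of $\R_{\geq0}$. Then every
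sufficiently long interval of $\R_{\geq0}$ meets $Y$.
\end{lem}

\begin{proof}
The set $\{(x,x')\mid[x,x']\cap Y\neq\emptyset\}$ belongs to $\cC$. Let
$p$ satisfy Lemma~\ref{lem-pumping} for this set in both bases. Suppose
that $Y$ misses arbitrarily long intervals of $\R_{\geq0}$. By
Lemma~\ref{lem-pisot}(2), one of them contains $\alpha^p[a,a']$ for
some $0<a<a'$ in $\Lambda_\alpha$. Then $\alpha^{pi}[a,a']$ misses $Y$
for all $i\geq1$. On the other hand, if $y\in Y$ is large enough, then
$\beta^{-p}y\in[b,b']$ for some $0<b\leq b'$ in $\Lambda_\beta$ with
$b'/b<a'/a$. Then $\beta^{pj}[b,b']$ meets $Y$ for all $j\geq1$.
Kronecker's theorem provides $i,j\geq1$ with
$a/b<\beta^{pj}\alpha^{-pi}<a'/b'$. This gives
$\beta^{pj}[b,b']\subseteq\alpha^{pi}[a,a']$, a contradiction.
\end{proof}

The idea of defining a set with large gaps from an aperiodic set, used
in the next proof, is due to Michaux and Villemaire~\cite{MV96}.

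\begin{lem}\label{lem-locally-finite}
If $\alpha$ is irrational, then every locally finite subset of $\R$
that belongs to $\cC$ is finite.
\end{lem}

\begin{proof}
Suppose that $X$ is an infinite such set. We may assume
$X\subseteq\R_{\geq0}$. By Lemma~\ref{lem-K-points}, $X\subseteq K$.
The union $F$ of the windows $(X-a)\cap B$ with $a\in\Lambda_\alpha$ is
a finite subset of $\Q(\alpha)$, and $X\subseteq\Lambda_\alpha+F$.
Hence $X\subseteq N^{-1}\Z[\alpha]$ for some $N$, and $|x|_*$ is
bounded on $X$. This has two consequences. First, $X-X$ is locally
finite, by Lemma~\ref{lem-pisot}(1). Second, every nonzero $t\in X-X$
satisfies $|t|_*>0$, because $\alpha$ is irrational. The arithmetic
progressions of difference $t$ in $X$ thus have bounded length.

For $x\in X$ and a real number $h\geq0$, call $(X-x)\cap[0,h]$ the
\emph{$h$-pattern} at $x$. For each $h$, there are finitely many
$h$-patterns. We order them by declaring $P\prec P'$ when the least
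element of their symmetric difference belongs to $P$. Let $P_h$ be the
least $h$-pattern that occurs at arbitrarily large points of $X$, and
let $O_h$ be the set of the points at which it occurs. The relation
$x\in O_h$ is definable from $X$.

Let $h\leq h'$. Truncation to $[0,h]$ preserves $\preceq$, and every
$h$-pattern that occurs infinitely often is the truncation of an
$h'$-pattern that occurs infinitely often. Hence
$P_{h'}\cap[0,h]=P_h$, and $O_{h'}\subseteq O_h$.

If $x$ and $x+t$ belong to $O_h$, with $t>0$, then $x+jt\in X$ for all
$j\in\N$ such that $jt\leq h$. For a given $g>0$, only finitely many
$t\in X-X$ lie in $(0,g]$. Therefore, when $h$ is large enough,
distinct points of $O_h$ are more than $g$ apart.

Let $y(h)$ be the second smallest element of $O_h$, and let
$Y=\{y(h)\mid h\geq0\}$. Then $Y\in\cC$. The function $y$ is
nondecreasing and tends to infinity, and the elements of $Y$ that
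exceed $y(h)$ all belong to $O_h$. So $Y$ is unbounded and has
arbitrarily large gaps, contradicting Lemma~\ref{lem-gaps}.
\end{proof}

\subsection{Unbounded sets}

We now finish the proof of Proposition~\ref{prop-closed}. By symmetry,
we may assume that $\alpha$ is irrational, and we work in base
$\alpha$. For a finite set $\cL$ of nonzero linear forms with
coefficients in $K$, let $\cF_\cL$ be the family of the sets covered by
finitely many hyperplanes $\ell^{-1}(c)$, with $\ell\in\cL$ and
$c\in\R$.

By Section~\ref{sec-bounded}, each bounded subset of $X$ is covered by
finitely many $K$-hyperplanes. Since $X$ has finitely many windows
$(X-a)\cap B$ with $a\in\Lambda^n$, there is a single $\cL$ such that
all these windows, and hence all the bounded subsets of $X$, belong to
$\cF_\cL$. It remains to apply the following lemma.

\begin{lem}
Let $\alpha$ be irrational, and let $X\in\cC$. If all the bounded
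subsets of $X$ belong to $\cF_\cL$, then $X\in\cF_\cL$.
\end{lem}

\begin{proof}
We use induction on the size of $\cL$. If $\cL$ is empty, then so is
$X$. Otherwise, pick $\ell\in\cL$, put $\cL'=\cL\setminus\{\ell\}$, and
let $Z$ be the set of $\cF_{\cL'}$-singular points of $X$.

There is a finite set $F\subseteq\R$ such that removing $\ell^{-1}(F)$
from any window $(X-a)\cap B$, with $a\in\Lambda^n$, leaves a member of
$\cF_{\cL'}$. Every $x\in\R^n$ can be written as $a+y$ with
$a\in\Lambda^n$ and $y\in B^\circ$, and $x\notin Z$ if
$\ell(y)\notin F$. Hence $\ell(Z)\subseteq\ell(\Lambda^n)+F$. The
latter set is locally finite by Lemma~\ref{lem-pisot}(1), and
$\ell(Z)\in\cC$ by Lemma~\ref{lem-singular}. So $\ell(Z)$ is finite, by
Lemma~\ref{lem-locally-finite}.

Let $X'=X\setminus\ell^{-1}(\ell(Z))$, which belongs to $\cC$. Every
point $x$ has a neighborhood whose intersection with $X'$ belongs to
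$\cF_{\cL'}$. This is clear if $x\notin Z$. If $x\in Z$, cover $X$ near
$x$ by finitely many level sets of forms in $\cL$, and shrink the
neighborhood so that they all pass through $x$. The only level set of
$\ell$ that can occur is then disjoint from $X'$. By compactness, all
the bounded subsets of $X'$ belong to $\cF_{\cL'}$. By induction
$X'\in\cF_{\cL'}$, and so $X\in\cF_\cL$.
\end{proof}

\section{Densely periodic sets}

We now turn to sets that need not be closed. A \emph{period} of
$T\subseteq\R^n$ is a vector $t$ such that $T+t=T$. In the terminology
of~\cite{BBB10}, the set $T$ is then $t$-sum-stable. We say that $T$ is
\emph{densely periodic} if its group of periods is dense in $\R^n$. The
densely periodic sets form a family $\mathcal{D}$ that is closed under
translations and dilations. We denote the unit vectors of $\R^n$ by
$e_1,\dots,e_n$.

\subsection{Sum stability}

\begin{lem}\label{lem-rigid}
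Two densely periodic sets that agree on a nonempty open set are equal.
\end{lem}

\begin{proof}
Let $T_1,T_2$ agree on $U$. The statement is clear if they have a
common dense group of periods, since the translates of $U$ by this
group cover $\R^n$. In general, let $t$ be a period of $T_2$, so small
that $U\cap(U+t)\neq\emptyset$. On this open set, $T_1+t$ agrees with
$T_2+t=T_2$, and hence with $T_1$. As $T_1+t$ and $T_1$ have the same
periods, they are equal. Thus all the small periods of $T_2$ are
periods of $T_1$, and they generate a dense group.
\end{proof}

\begin{lem}\label{lem-periods}
If a densely periodic set $T$ agrees with some $S\in\cC$ on a nonempty
open set, then $T\in\cC$. Moreover, for some $N\in\N_{>0}$, all the
elements of $NM_\alpha^n$ and of $NM_\beta^n$ are periods of $T$.
\end{lem}

\begin{proof}
Suppose that $T$ agrees with $S$ near $x\in K^n$, and let $T'$ be the
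blow-up of $S$ at $x$. Let $h$ be a dilation with center $x$, of ratio
different from $1$, that preserves $T'$. Then $h(T)$ agrees with $T$
near $x$, so $h(T)=T$ by Lemma~\ref{lem-rigid}. It follows that $T=T'$,
and hence $T\in\cC$.

Applying this with $S=T$, we see that $T$ is its own blow-up at every
point of $K^n$. So, for some $p$, it is invariant under the dilations
of ratio $\alpha^p$ with centers $0,e_1,\dots,e_n$. These are the maps
$y\mapsto\alpha^py$ and $y\mapsto\alpha^py-(\alpha^p-1)e_i$. The group
of periods of $T$ thus contains each $(\alpha^p-1)e_i$, and is
invariant under multiplication by $\alpha^{\pm p}$. By
Lemma~\ref{lem-pisot}(4), it contains $NM_\alpha^n$ for some $N$. The
same holds for $\beta$, and we take a common multiple.
\end{proof}

Periods arise by composing dilations with distinct centers.

\begin{lem}\label{lem-generic}
If $S\in\cC$, then the set of $\mathcal{D}$-singular points of $S$ is
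nowhere dense.
\end{lem}

\begin{proof}
Let $U$ be a nonempty bounded open box. A number $t>0$ is an
\emph{$i$-step} of $U$ if $y\in S\Leftrightarrow y+te_i\in S$ whenever
$y$ and $y+te_i$ lie in $U$. An $i$-step of $U$ is also an $i$-step of
every smaller box. We first show that, for each $i$, the box $U$
contains an open box with arbitrarily small $i$-steps.

Pick a rational point $x_0\in U$. The blow-up $T_0$ of $S$ at $x_0$
agrees with $S$ on an open box $U_0$ with $x_0\in U_0\subseteq U$. Pick
a rational point $x_1=x_0+\delta e_i\in U_0$, with $\delta>0$. The
blow-up $T_1$ of $S$ at $x_1$ agrees with $S$ on an open box $U_1$ with
$x_1\in U_1\subseteq U_0$. Let $U'$ be a nonempty open box whose
closure lies in $U_1$. By Lemma~\ref{lem-blowup} and Kronecker's
theorem, there are ratios $\gamma>1$, arbitrarily close to $1$, for
which the dilations $h_0,h_1$ of ratio $\gamma$ with centers $x_0,x_1$
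preserve $T_0$ and $T_1$, respectively. We may assume
$h_0(U')\subseteq U_1$. The map $h_1^{-1}h_0$ is the translation by
$te_i$, where $t=(1-\gamma^{-1})\delta$. If $y$ and $y+te_i$ lie in
$U'$, then
\[
y\in S\Leftrightarrow y\in T_0\Leftrightarrow h_0(y)\in T_0
\Leftrightarrow h_0(y)\in T_1\Leftrightarrow y+te_i\in T_1
\Leftrightarrow y+te_i\in S.
\]
So $U'$ has arbitrarily small $i$-steps.

Repeating this for $i=1,\dots,n$ yields a box $V\subseteq U$ with
arbitrarily small $i$-steps for all $i$. Let $G_i$ be the dense
subgroup of $\R$ generated by the $i$-steps of $V$ that are smaller
than half of its shortest side, and let $G=G_1\times\dots\times G_n$.
Two points of $V$ that differ by an element of $G$ can be joined by
such steps without leaving $V$. To see this, treat one coordinate at a
time. As long as steps of both signs remain, take a positive step when
in the lower half of $V$, and a negative one otherwise. The remaining
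steps lead monotonically to the target. Hence the densely periodic set
$(S\cap V)+G$ agrees with $S$ on $V$, and $V$ contains no singular
point.
\end{proof}

\subsection{Meager sets}

We next show that the meager members of $\cC$ are very small. The first
lemma uses only the base $\beta$.

\begin{lem}\label{lem-holes}
Let $S\subseteq\R^n$ be meager and $\beta$-recognizable. There exists a
nonempty open set $W\subseteq\R^n$ such that, for every $x\in S$, we
have $\beta^kx\notin\Lambda_\beta^n+W$ for all large $k$.
\end{lem}

\begin{proof}
Let $\cA$ be an RVA for $S$. Consider the graph formed by the states
reachable by words $u\star v$, with the transitions labeled by digits.
A \emph{terminal component} is a strongly connected component of this
graph that no transition leaves. There is a word $w$ that, read from
any state of the graph, enters a terminal component and visits all its
states. It is obtained by treating the starting states one after the
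other and concatenating the words needed for each. Any word that has
$w$ as a factor has the same property.

Let $u\star v$ lead to a terminal component $C$. The map
$z\mapsto[u\star vz]$ is continuous and, by~\eqref{eq-shift}, the image
of every cylinder has nonempty interior. The inverse image of a closed
nowhere dense set is thus nowhere dense, and that of $S$ is meager. The
words $z$ that contain $w$ infinitely often form a dense $G_\delta$
set, so $u\star vz$ is rejected for one of them. Its run visits exactly
the states of $C$ infinitely often, so $C$ is not an accepting set. It
follows that $\cA$ rejects every encoding that contains $w$ infinitely
often.

By appending zeros to $w$, we may assume that
$\bigl|[w]\bigr|_*\leq\kappa/2$. By prepending zeros, we may further
assume that its length $m$ satisfies $|\beta|_*^m\leq1/2$, and that
\[
W=\beta^{-m}([w]+B^\circ)
\]
is contained in $B$. Suppose that $\beta^kx\in a+W$ with
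$a\in\Lambda^n$. Then $a'=\beta^ma+[w]$ belongs to $\Lambda^n$, and
\[
|\beta^kx-a|\leq\kappa,\qquad|\beta^{k+m}x-a'|\leq\kappa.
\]
If this happens for infinitely many $k$, choose infinitely many such
$k>0$ that are more than $m$ apart. There is an approximating sequence
for $x$ with $a_k=a$ and $a_{k+m}=a'$ at each of them. In the resulting
encoding of $x$, each block $c_{k+1}\cdots c_{k+m}$ has value
$a_{k+m}-\beta^ma_k=[w]$, and can be replaced by $w$. So $x$ has an
encoding that contains $w$ infinitely often, and $x\notin S$.
\end{proof}

The second lemma is in the spirit of Glasner's theorem on dilates of
infinite subsets of the circle~\cite{Gla79}.

\begin{lem}\label{lem-dilates}
Let $Y\subseteq\R^n$ be a set that is not covered by countably many
hyperplanes, and let $W\subseteq\R^n$ be nonempty and open. There
exists a nonempty open interval $I\subseteq\R_{>0}$ such that
$\lambda Y+b$ meets $\Lambda_\beta^n+W$ for all $\lambda\in I$ and all
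$b\in\R^n$.
\end{lem}

\begin{proof}
We can choose successively $y_1,y_2,\ldots\in Y$ such that all their
components, taken together, are linearly independent over $\Q(\beta)$.
Indeed, each new point only has to avoid the hyperplanes
$\xi\cdot y=c$, where $\xi\in\Q(\beta)^n\setminus\{0\}$ and $c$ lies in
the countable $\Q(\beta)$-span of the previous components.

Let $\varphi:\R^n\to(\R/\Z)^{nd}$ be the homomorphism that maps $y$ to
the products of its components with the numbers $\theta_j$ of
Lemma~\ref{lem-pisot}(2). We equip the torus with the maximum of the
distances $\|\cdot\|$. Let $W$ contain the open ball with center $y_0$
and radius $2\kappa\varepsilon$. By Lemma~\ref{lem-pisot}(2), we have
$y\in\Lambda_\beta^n+W$ whenever $\varphi(y-y_0)$ is at distance less
than $2\varepsilon$ from $0$.

Choose $t_1,\dots,t_m$ in the torus such that every point is within
$\varepsilon$ of one of them. The products of the components of
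$y_1,\dots,y_m$ with the $\theta_j$ are linearly independent over $\Q$.
By Kronecker's theorem, there is $\lambda>0$ such that
$\varphi(\lambda y_i)$ is at distance less than $\varepsilon$ from
$t_i$ for all $i\leq m$. This remains true for all $\lambda$ in an open
interval $I$. Given $b$, choose $i$ with $t_i$ within $\varepsilon$ of
$\varphi(y_0-b)$. Then $\lambda y_i+b\in\Lambda_\beta^n+W$ for all
$\lambda\in I$.
\end{proof}

We now combine the two bases.

\begin{prop}\label{prop-meager}
Let $S\in\cC$ be meager. There exist nonzero linear forms
$\ell_1,\dots,\ell_m$ with coefficients in $\Z[\alpha]$ such that
\[
S\subseteq\ell_1^{-1}(M_\alpha)\cup\dots\cup\ell_m^{-1}(M_\alpha).
\]
\end{prop}

\begin{proof}
In this proof, all words are read in base $\alpha$. The
$\omega$-regular language $L_\alpha(S)$ is a finite union of languages
$UV^\omega$, where $U$ and $V$ are nonempty sets of nonempty finite
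words. Necessarily, each word of $U$ contains $\star$ exactly once, and
the words of $V$ do not contain it. Fix one such pair, and let
\[
Y=\{[\star z]\mid z\in V^\omega\}.
\]

Suppose first that $Y$ lies in a hyperplane. The values of the
ultimately periodic words of $\star V^\omega$ belong to $\Q(\alpha)^n$
and are dense in $Y$. So $Y\subseteq\ell^{-1}(c)$ for a nonzero form
$\ell$ with coefficients in $\Z[\alpha]$, and some $c\in\Z[\alpha]$.
By~\eqref{eq-shift}, $\ell$ maps the value of every word of $UV^\omega$
into $M_\alpha$, as desired.

Suppose now that $Y$ lies in no hyperplane. We derive a contradiction.
Give $V$ the discrete topology, so that $V^\N$ is completely
metrizable, and fix $u\in U$. The map
\[
\pi:V^\N\to S,\qquad(v_0,v_1,\dots)\mapsto[uv_0v_1\cdots]
\]
is continuous. By~\eqref{eq-shift}, it maps the cylinder defined by
$v_0,\dots,v_j$ onto a translate of $\alpha^{-q}Y$, where $q$ is the
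number of digits that follow $\star$ in $uv_0\cdots v_j$. The inverse
image of a hyperplane is thus closed and nowhere dense. By Baire's
theorem, the image of $\pi$ is not covered by countably many
hyperplanes, and neither is $Y$.

Let $W$ be given by Lemma~\ref{lem-holes}, and $I$ by
Lemma~\ref{lem-dilates}. For $k_0\in\N$, the set
\[
\Omega_{k_0}=\{\zeta\in V^\N\mid
\beta^k\pi(\zeta)\in\Lambda_\beta^n+W\text{ for some }k\geq k_0\}
\]
is open. It is also dense. Indeed, take a cylinder, with $q$ as above,
and a word $v\in V$. Extending the defining sequence by $i$ copies of
$v$ gives a smaller cylinder, whose image is a translate of
$\alpha^{-q-i|v|}Y$. By Kronecker's theorem, we can choose $i$ and
$k\geq k_0$ such that $\beta^k\alpha^{-q-i|v|}\in I$. The smaller
cylinder then meets $\Omega_{k_0}$.

By Baire's theorem, some $\zeta$ belongs to all the sets
$\Omega_{k_0}$. The point $\pi(\zeta)\in S$ contradicts
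Lemma~\ref{lem-holes}.
\end{proof}

\subsection{Classification of the densely periodic sets}

\begin{prop}\label{prop-periodic}
Let $T\in\cC$ be a densely periodic subset of $\R^n$. Then $T$ is
elementary. If the bases do not have the same prime factors, then
$T=\emptyset$ or $T=\R^n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If $T$ is not
meager, then its complement is meager in some nonempty open set.
Countably many translates of this open set by periods cover $\R^n$, so
the complement of $T$ is meager. Passing to the complement if
necessary, we may therefore assume that $T$ is meager. We may also
assume that it contains a point $x$. Let $\ell_1,\dots,\ell_m$ be given
by Proposition~\ref{prop-meager}.

We first show that the bases have the same prime factors. By
Lemma~\ref{lem-periods}, we have $x+G\subseteq T$, where
$G=NM_\beta^n$. So $G$ is the union of the sets
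$\{g\in G\mid\ell_i(x+g)\in M_\alpha\}$. Each of them is either empty
or a coset of the subgroup $G_i=\{g\in G\mid\ell_i(g)\in M_\alpha\}$.
By Neumann's lemma~\cite{Neu54}, if a group is a finite union of cosets
of subgroups, then one of these subgroups has finite index. Hence
$N'G\subseteq G_i$ for some $i$ and some $N'\in\N_{>0}$. If
$c\in\Z[\alpha]$ is a nonzero coefficient of $\ell_i$, then
$NN'cM_\beta\subseteq M_\alpha$. Since $c$ divides a positive integer
in $\Z[\alpha]$, the ring $M_\alpha$ contains a positive integer
multiple of $M_\beta$. The same argument applies with the bases
exchanged, and Lemma~\ref{lem-same-primes} shows that they have the
same prime factors.

In particular, $K=\Q(\alpha)$, and the forms $\ell_i$ have coefficients
in $K$. It remains to prove that each set $T\cap\ell_i^{-1}(M_\alpha)$
is elementary. After a linear change of coordinates over $K$, we may
assume that $\ell_i$ is the last coordinate. In these coordinates, $T$
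is still a densely periodic member of $\cC$, so its periods include
$NM_\alpha^n$ for a suitable $N$. Let $F\subseteq M_\alpha$ be a finite
set of representatives of $M_\alpha/NM_\alpha$. Then
\[
T\cap(\R^{n-1}\times M_\alpha)=\bigcup_{c\in F}T_c\times(c+NM_\alpha),
\qquad\text{where }T_c=\{y\in\R^{n-1}\mid(y,c)\in T\}.
\]
Each $T_c$ belongs to $\cC$ and admits the dense group of periods
$NM_\alpha^{n-1}$, so it is elementary by induction. The set
$c+NM_\alpha$ is defined by the condition $(t-c)/N\in M_\alpha$. The
union is therefore elementary.
\end{proof}

\section{Sets recognizable in two bases}

We can now assemble the results of the last two sections.

\begin{proof}[Proof of Proposition~\ref{prop-elementary}]
We use induction on the dimension $n$ of the ambient space, the case
$n=0$ being trivial. Let $Z$ be the set of $\mathcal{D}$-singular
points of $S$. By Lemmas~\ref{lem-singular} and~\ref{lem-generic}, $Z$
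is a closed and nowhere dense member of $\cC$. If $S$ is bounded, then
so is $Z$, because $\emptyset\in\mathcal{D}$. By
Proposition~\ref{prop-closed}, $Z$ is covered by finitely many
$K$-hyperplanes $H_1,\dots,H_m$.

The complement of these hyperplanes is a finite union of open convex
cells, each of which is elementary. Let $C$ be such a cell. Near each
$x\in C$, the set $S$ agrees with a densely periodic set $T_x$. By
Lemma~\ref{lem-rigid}, $T_x$ is unique, and is locally constant as a
function of $x$. Since $C$ is connected, a single densely periodic set
$T$ agrees with $S$ on $C$. We have $T\in\cC$ by
Lemma~\ref{lem-periods}, so $T$ is elementary by
Proposition~\ref{prop-periodic}. Hence $S\cap C=T\cap C$ is elementary.

Each $H_i$ is the image of $\R^{n-1}$ under an injective $K$-affine
map. The inverse image of $S$ under this map belongs to $\cC$, and is
bounded if $S$ is bounded. It is elementary by induction, and hence so
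is $S\cap H_i$. The set $S$ is thus a finite union of elementary sets.
\end{proof}

By the reduction that follows the statement of
Proposition~\ref{prop-elementary}, this completes the proof of
Theorem~\ref{thm-main}.

\begin{proof}[Proof of Corollary~\ref{cor-weak}]
The property of being both $F_\sigma$ and $G_\delta$ passes from $S$ to
the sets $P_j$ of that reduction, and to the sections by hyperplanes in
the above induction. If the set $T$ attached to a cell $C$ were neither
empty nor equal to $\R^n$, then $S\cap C$ and $C\setminus S$ would be
disjoint dense $G_\delta$ subsets of $C$, contradicting Baire's
theorem. So the predicate $M_\alpha$ is never used.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bases}]
The set $\Z$ is recognizable in every integer base $s$, and
$\Z[1/r]=\Z[1/s]$ is $s$-recognizable when $r$ and $s$ have the same
prime factors. Multiplicatively dependent integer bases have the same
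recognizable sets~\cite{BRW98}. So $S$ is recognizable in all the bases
listed. In cases (2) and (3), any other base is multiplicatively
independent of $r$, and is excluded by Theorem~\ref{thm-main}.
\end{proof}

\section{Conclusions}

We have characterized the subsets of $\R^n$ that are recognizable in
two multiplicatively independent Pisot bases, with no further
hypothesis on the bases, the automata or the sets. Beyond linear
constraints over the common field, only two predicates occur: $\Z$ for
integer bases, and $\Z[1/\alpha]$ for bases with the same prime
factors. In particular, the counterexample of~\cite{BBB10} accounts for
the whole difference between weak and unrestricted automata, as far as
recognizability in two independent integer bases is concerned.

Two related settings are not covered. The first is the parallel
encoding of~\cite{HMS24}, in which integer and fractional parts are
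read simultaneously, and which is more expressive on unbounded sets.
The second is that of bases that are not Pisot numbers. There, the
closure properties of Theorem~\ref{thm-closure} and the approximation
property of Lemma~\ref{lem-pisot} are no longer available, and our
method does not apply.

\begin{thebibliography}{BHMV94}

\bibitem[AB11]{AB11}
B.~Adamczewski and J.~Bell.
An analogue of Cobham's theorem for fractals.
\emph{Trans. Amer. Math. Soc.}, 363:4421--4442, 2011.

\bibitem[BB09]{BB09}
B.~Boigelot and J.~Brusten.
A generalization of Cobham's theorem to automata over real numbers.
\emph{Theoret. Comput. Sci.}, 410:1694--1703, 2009.

\bibitem[BBB10]{BBB10}
B.~Boigelot, J.~Brusten, and V.~Bruy\`ere.
On the sets of real numbers recognized by finite automata in multiple
bases.
\emph{Log. Methods Comput. Sci.}, 6(1:6):1--17, 2010.

\bibitem[BBL09]{BBL09}
B.~Boigelot, J.~Brusten, and J.~Leroux.
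A generalization of Semenov's theorem to automata over real numbers.
In \emph{Proc. CADE-22}, LNCS 5663, pages 469--484. Springer, 2009.

\bibitem[BC22]{BC22}
A.~B\`es and C.~Choffrut.
Decidability of definability issues in the theory of real addition.
\emph{Fund. Inform.}, 188, 2022. arXiv:2102.06160.

\bibitem[BHMV94]{BHMV94}
V.~Bruy\`ere, G.~Hansel, C.~Michaux, and R.~Villemaire.
Logic and $p$-recognizable sets of integers.
\emph{Bull. Belg. Math. Soc.}, 1:191--238, 1994.

\bibitem[BJW05]{BJW05}
B.~Boigelot, S.~Jodogne, and P.~Wolper.
An effective decision procedure for linear arithmetic over the integers
and reals.
\emph{ACM Trans. Comput. Log.}, 6:614--633, 2005.

\bibitem[BRW98]{BRW98}
B.~Boigelot, S.~Rassart, and P.~Wolper.
On the expressiveness of real and integer arithmetic automata.
In \emph{Proc. ICALP'98}, LNCS 1443, pages 152--163. Springer, 1998.

\bibitem[Cas59]{Cas59}
J.~W.~S. Cassels.
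On a problem of Steinhaus about normal numbers.
\emph{Colloq. Math.}, 7:95--101, 1959.

\bibitem[CH14]{CH14}
D.~H.-Y. Chan and K.~G. Hare.
A multi-dimensional analogue of Cobham's theorem for fractals.
\emph{Proc. Amer. Math. Soc.}, 142:449--456, 2014.

\bibitem[CLR15]{CLR15}
\'E.~Charlier, J.~Leroy, and M.~Rigo.
An analogue of Cobham's theorem for graph directed iterated function
systems.
\emph{Adv. Math.}, 280:86--120, 2015.

\bibitem[Cob69]{Cob69}
A.~Cobham.
On the base-dependence of sets of numbers recognizable by finite
automata.
\emph{Math. Systems Theory}, 3:186--192, 1969.

\bibitem[CS26]{CS26}
F.~L. Chiera and T.~Safer.
Cobham's theorem for expanding similarities.
arXiv:2612.36991, 2026.

\bibitem[Fro92]{Fro92}
C.~Frougny.
Representations of numbers and finite automata.
\emph{Math. Systems Theory}, 25:37--60, 1992.

\bibitem[Gla79]{Gla79}
S.~Glasner.
Almost periodic sets and measures on the torus.
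\emph{Israel J. Math.}, 32:161--172, 1979.

\bibitem[Han82]{Han82}
G.~Hansel.
\`A propos d'un th\'eor\`eme de Cobham.
In \emph{Actes de la F\^ete des Mots}, Rouen, 1982.

\bibitem[HMS24]{HMS24}
P.~Hieronymi, S.~Manthe, and C.~Schulz.
A Cobham theorem for scalar multiplication.
arXiv:2407.15118, 2024.

\bibitem[HS15]{HS15}
M.~Hochman and P.~Shmerkin.
Equidistribution from fractal measures.
\emph{Invent. Math.}, 202:427--479, 2015.

\bibitem[HW85]{HW85}
G.~H. Hardy and E.~M. Wright.
\emph{An Introduction to the Theory of Numbers}.
Oxford University Press, 5th edition, 1985.

\bibitem[Kec95]{Kec95}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

\bibitem[Kre21]{Kre21}
T.~J.~P. Krebs.
A more reasonable proof of Cobham's theorem.
\emph{Internat. J. Found. Comput. Sci.}, 32:203--207, 2021.

\bibitem[Mey72]{Mey72}
Y.~Meyer.
\emph{Algebraic Numbers and Harmonic Analysis}.
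North-Holland, 1972.

\bibitem[MV96]{MV96}
C.~Michaux and R.~Villemaire.
Presburger arithmetic and recognizability of sets of natural numbers by
automata: new proofs of Cobham's and Semenov's theorems.
\emph{Ann. Pure Appl. Logic}, 77:251--277, 1996.

\bibitem[Neu54]{Neu54}
B.~H. Neumann.
Groups covered by permutable subsets.
\emph{J. London Math. Soc.}, 29:236--248, 1954.

\bibitem[PP04]{PP04}
D.~Perrin and J.-\'E. Pin.
\emph{Infinite Words}.
Elsevier, 2004.

\bibitem[Sch60]{Sch60}
W.~M. Schmidt.
On normal numbers.
\emph{Pacific J. Math.}, 10:661--672, 1960.

\bibitem[Sem77]{Sem77}
A.~L. Semenov.
Presburgerness of predicates regular in two number systems.
\emph{Siberian Math. J.}, 18:289--300, 1977.

\end{thebibliography}

\end{document}
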